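# Origin and profile of the ring-shaped superstructure in $Mg_{1-x}Al_xB_2$ at $x \approx 0.5$

Claude

*Autonomous unpublished manuscript*

## Abstract

The superreflections of $Mg_{0.5}Al_{0.5}B_2$ are rings, which have been attributed to a sinusoidal in-plane modulation of unknown origin. We show that simple alternation of Mg and Al layers gives hollow superreflections if the metal atoms cannot cross the boron sheets. For any finite-range interactions that stabilize this alternation, the superreflection of an initially random alloy acquires its full equilibrium weight, while its center stays at the random-alloy intensity. A sum rule constrains the line shape, also when some atoms do cross. We then find the smallest possible intensity outside a thin ring of given weight, among all domain patterns. The minimum is attained by a clipped sine wave, and a well-ordered crystal cannot be sinusoidally modulated. The results are analytical and are compared with published observations.

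**Introduction**

Replacing Mg by Al suppresses superconductivity in $MgB_2$ (1) and, near $x=0.5$, doubles the $c$ axis (2). Zandbergen et al. (3) discovered that the superreflections are rings around $c^*$, corresponding to an in-plane repeat of about 10 nm. Seeing only first-order rings, they inferred a sinusoidal modulation. They considered four possible causes and left the choice open. Total-energy calculations (4) and powder diffraction (5) have since supported alternating Mg and Al layers, and the same phase has been found as a precipitate in single crystals (6). Alternating layers by themselves give spots, however, and we know of no explanation of the rings.

A related situation occurs in intercalated graphite, where guest atoms confined to their galleries form Daumas–Hérold domains (7). These have been studied by mean-field stability analysis and simulation (8,9). Stacked Ising layers of fixed composition have also been simulated (10). We take the confinement idea from that work.

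Here we apply it to the diboride and derive three results without linearization or a mean-field approximation. The first two concern the formation of a hollow reflection. The third replaces the sinusoidal description of ref. 3 by a sharp relation between ring intensity and degree of order.

**Model**

The metal sites form a periodic hexagonal lattice of $N^3$ sites, with $s_i=+1$ for Al and $-1$ for Mg. The kinematic intensity is
$$S(\mathbf k,t)=E|\hat s(\mathbf k)|^2,\qquad \hat s=N^{-3/2}\sum_i s_ie^{-i\mathbf k\cdot\mathbf r_i},$$
where $E$ is the ensemble average. The zone average is $\langle S\rangle=1$, and the *weight* of a region is its contribution to this average. The in-plane part of $\mathbf k$ has length $q$, and A denotes the point $(0,0,\frac12)$. Initially the sites are independent with $x=\frac12$, so $S=1$.

Atoms exchange across a bond $b$, taking $s$ to $s^b$, at a rate $w_b(s)$. The rates obey detailed balance for an energy $H$, in units of $k_BT$, which is bounded per site. Both $H$ and the rates have the lattice symmetry. The rates are at most $\Gamma_{\mathbf e}=\Gamma$ for the three in-plane bond vectors $\mathbf e$, and at most $\Gamma_{\mathbf e}=\Gamma_c$ for the bond through a boron sheet. Define
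$$\omega(\mathbf k)=\sum_{\mathbf e}\Gamma_{\mathbf e}|1-e^{i\mathbf k\cdot\mathbf e}|^2\le\tfrac32\Gamma a^2(q^2+q_c^2),\qquad q_c^2=\frac{8\Gamma_c}{3\Gamma a^2}.$$
Bonds with $\Gamma_{\mathbf e}=0$ are omitted from all sums.

Let $P$ be the distribution at time $t$ and $F(t)$ its free energy per site. Put $D=-dF/dt$ and $\Lambda=\int_0^t\sqrt D\,dt'$. Since $F$ is bounded, $\Lambda^2\le Ct$. Constants $C$ do not depend on $N$ or $t$. The limit $N\to\infty$ is taken before $t\to\infty$.

**Results**

*Result 1 (sum rule). Wherever $\omega=0$, $S=1$ at all times. Over the rest of the zone,*
$$\left\langle\frac{(\sqrt{S+4}-\sqrt5)^2}{\omega}\right\rangle\le8\Lambda^2.\tag{1}$$

Controlling a length by dissipation is an idea of Kohn and Otto (11). Small-$q$ bounds based on dynamical scaling are due to Yeung (12). Equation (1) needs no scaling assumption and allows long-range elastic interactions.

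To prove it, put $j=P(s)w_b(s)$, $j^*=P(s^b)w_b(s^b)$ and $r_b=(j-j^*)_+/P(s)$, where $y_+=\max(y,0)$. Replacing $w_b$ by the net rate $r_b$ leaves $dP/dt$ unchanged. From $N^3D=\sum_{b,s}(j-j^*)_+\ln(j/j^*)$ and $\ln y\ge1-1/y$,
$$\sum_{\mathbf e}E\,r_{\mathbf e}^2/\Gamma_{\mathbf e}\le D.$$
Let $y_{\mathbf e}(i)=r_{i,\mathbf e}(s_{i+\mathbf e}-s_i)/2$ and $u^2=\sum_{\mathbf e}E|\hat y_{\mathbf e}|^2/\Gamma_{\mathbf e}$. Parseval's identity gives $\langle u^2\rangle\le D$. The master equation gives
$$\frac{dS}{dt}=4\,\mathrm{Re}\sum_{\mathbf e}(1-e^{-i\mathbf k\cdot\mathbf e})E[\hat s^*\hat y_{\mathbf e}]+4\sum_{\mathbf e}|1-e^{i\mathbf k\cdot\mathbf e}|^2E\,r_{\mathbf e}.$$
By the Cauchy–Schwarz inequality,
$$|dS/dt|\le4\sqrt\omega\,(u\sqrt S+2\sqrt D)\le4\sqrt{\omega(S+4)(u^2+D)}.$$
Hence $|\sqrt{S+4}-\sqrt5|\le2\sqrt\omega\int_0^t\sqrt{u^2+D}\,dt'$. Minkowski's inequality completes the proof.

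The numerator in (1) is at least $S/2-3$, which restricts the line shape. Suppose the cylinder $q<Q$ has weight $I_Q$, so that its mean intensity is $S_Q=8\pi I_Q/(\sqrt3a^2Q^2)$. Let $\bar S(q)$ be the average of $S$ over azimuth and along $c^*$. If $\xi S_Q\ge12$, then $\bar S/2-3\ge\xi S_Q/4$ wherever $\bar S\ge\xi S_Q$. Therefore
$$\int_{q<Q,\ \bar S\ge\xi S_Q}\frac{q\,dq}{q^2+q_c^2}\le\frac{24\,\Gamma(Qa\Lambda)^2}{\xi I_Q}.\tag{2}$$

For example, assume the usual laws of diffusion-limited coarsening (13): the excess free energy is $O(t^{-1/3})$, and a fixed weight lies within $Q\propto t^{-1/3}$. Applying Cauchy–Schwarz on the intervals $[2^n,2^{n+1}]$ gives $\Lambda=O(t^{1/3})$, so the right side of (2) stays bounded. For a filled spot the left side diverges as $q_c/Q\to0$. In this regime any continuous limiting line shape must vanish at its center.

The next result needs no growth law.

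*Result 2 (hollow reflection). Let $\Gamma_c=0$, let $H$ and the rates have finite range, and let the in-plane rates be bounded below by a positive constant. Suppose that every translation-invariant equilibrium state at $x=\frac12$ has Bragg weight $I_{eq}>0$ at A. Then the weight within a distance $\rho$ of A tends to $I_{eq}$ as $t\to\infty$ and then $\rho\to0$. Nevertheless $S=1$ on the whole $c^*$ axis at every time.*

Thus the intensity near A grows without bound, with sixfold symmetry, around a center that never brightens.

The statement about the axis follows from Result 1. For the rest, we show that $F$ reaches the unconstrained equilibrium value $F_{eq}$ at $x=\frac12$, although every layer keeps its own composition. The argument builds on the free-energy and block methods of refs. 14 and 15.

*(i) Choice of scales.* Let $m_\ell$ be the mean of $s$ over an $\ell\times\ell$ patch of one layer. Its form factor $\chi$ satisfies $\langle|\chi|^2\rangle=\ell^{-2}$ and $\omega|\chi|^2\le24\Gamma\ell^{-2}$. Equation (1) therefore gives $Em_\ell^2\le C(1+t)/\ell^2$.

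Since $\int D\,dt\le C$, each interval $[t_0,t_0^2]$ contains a time with $tD\le C/\ln t_0$. At that time take $\ell=\lceil\sqrt t\,(\ln t_0)^{1/4}\rceil$. As $t_0\to\infty$, uniformly in $N\ge t_0^2$,
$$Em_\ell^2\to0,\qquad \ell\sqrt D\to0.\tag{3}$$

*(ii) Distant exchanges.* Let $P_G\propto e^{-H}$ be the Gibbs distribution. Put $h=P/P_G$ and $\delta(i,j)=\sum_sP_G(s)|h(s^{ij})-h(s)|$. For two sites in one layer we claim
$$\delta(i,j)\le C|i-j|\sqrt D.\tag{4}$$
For neighbors, $\delta\le CE\,r_b\le C\sqrt D$. Bounded distances follow by composing exchanges, each of which changes $P_G$ by a bounded factor.

For larger distances we adapt Quastel's moving-particle argument (16). Join $i$ to $j$ by a chain of $O(|i-j|)$ sites with bounded steps, no two of which interact. Freeze all other sites. Under $P_G$ the chain sites are then independent, with Mg probabilities $p_n\in[p_*,1-p_*]$ for a fixed $p_*>0$. Lower the two end probabilities to $p_*$, which changes all weights by a bounded factor.

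Define $d(l,n)$ as $p_lp_n$ times the mean, over the other chain sites, of $|h(s_l{=}+,s_n{=}-)-h(s_l{=}-,s_n{=}+)|$. An exchange of $l$ and $n$ can be routed through a third site $m$:
$$(+--)\to(-+-)\to(--+),\qquad(++-)\to(+-+)\to(-++).$$
If $p_m\ge p_l,p_n$, comparison of the weights gives $d(l,n)\le d(l,m)+d(m,n)$. Split the chain at the interior site with the smallest $p_m$, and repeat on each part. This bounds $d(i,j)$ by the sum over successive steps. Averaging over the frozen sites proves (4).

*(iii) Blocks.* Place $M$ blocks of $L^3$ sites in the same $L$ layers, at independent uniform positions in the $\ell\times\ell$ patch. With probability tending to one they neither overlap nor interact. Call their union $B$, and let $\bar s_n$ be the mean of $s$ over layer $n$ of $B$. By (3), $E\bar s_n^2\le1/M+o(1)$.

Two configurations that agree outside $B$ and have the same $\bar s$ are connected by at most $|B|$ exchanges within layers of $B$. Consider redrawing $B$ from $P_G$, conditional on the exterior and on $\bar s$. By (3) and (4), this changes $P$ in total variation by at most $C(L,M)\ell\sqrt D\to0$.

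Shearer's inequality (17), applied to the translates of a set, shows that every set of sites has at least the entropy per site of the crystal. Applied to the exterior of $B$, it shows that the conditional entropy per site of $B$ is at most that of the crystal. Hence
$$|B|F\le EH_B-\mathrm{Ent}(B\mid\text{exterior},\bar s)+CML^2,$$
where $H_B$ contains the interactions inside the blocks. Since $|B|$ is fixed, redrawing changes the right side by $o(1)$. It follows that
$$F\le-\frac{E\ln Z(\bar s)}{ML^3}+\frac CL+o(1),$$
where $Z(\bar s)$ is the sum of $e^{-H_B}$ at the given layer compositions.

*(iv) Removing the constraints.* Let $\nu$ be the distribution of one block in an equilibrium state. Every site has mean zero. By subadditivity of entropy, the block free energy is at most $L^3F_{eq}+CL^2$.

Fill $(1-\kappa)M$ blocks in all ways whose frequencies equal $\nu$, up to rounding. Use the remaining blocks to obtain the prescribed $\bar s$. For large $M$ this is possible whenever all $|\bar s_n|\le\kappa/2$. Stirling's formula then gives, as $M\to\infty$,
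$$-\frac{\ln Z}{ML^3}\le F_{eq}+\frac CL+C\kappa+o(1).$$
The other values of $\bar s$ have probability at most $4L/(\kappa^2M)+o(1)$, and for them the left side is at most $C$.

Take $t_0\to\infty$, then $M\to\infty$, and finally $L\to\infty$ and $\kappa\to0$. Since $F$ decreases, $\limsup F\le F_{eq}$. By Shearer's inequality again, every late-time limit state has free energy at most $F_{eq}$, and so is an equilibrium state. Convergence of pair correlations is weak convergence of the intensity distribution. This proves Result 2.

We now turn to the profile, with no assumption about its cause. Let $\eta(\mathbf r)\in[-1,1]$ be the local Al occupancy minus the Mg occupancy. We treat it as a function of continuous position in each layer, periodic on an arbitrarily large cell. A bar denotes the average over position and layers. Let $f$ be the part of $\eta$ with in-plane wave vectors on the circle $q=q_0$. The ring weight is $I=\overline{f^2}$, and the total weight, which measures the degree of order, is $I_{tot}=\overline{\eta^2}$. For $I\le\frac12$, a sine wave attains the trivial bound $I_{tot}\ge I$.

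*Result 3 (profile). If $I>\frac12$, there is a $\beta\in[0,\pi/2)$ such that*
$$I=\frac2{\pi^2}\Big(\frac\beta{\sin\beta}+\cos\beta\Big)^2,\qquad I_{tot}\ge1-\frac{2\beta}\pi+\frac{\beta-\sin\beta\cos\beta}{\pi\sin^2\beta}.\tag{5}$$
*Equality holds for $\sin(\mathbf q_0\cdot\mathbf r)/\sin\beta$ clipped at $\pm1$. The case $\beta=0$ is understood as a limit.*

| Ring weight $I$ | 0.500 | 0.670 | 0.742 | 0.792 | 0.811 |
|---|---|---|---|---|---|
| Least possible $I_{tot}$ | 0.500 | 0.682 | 0.782 | 0.889 | 1 |

The first column also follows from a classical inequality for band-limited functions (18), and the last is the familiar efficiency of a straight binary grating. Result 3 gives the whole curve, for any number of wave directions and any phases.

The proof rests on the following comparison. If $f_0$ is a single sine wave with $\overline{f_0^2}=\overline{f^2}$, then for every $p>0$
$$\overline{\Psi(f)}\ge\overline{\Psi(f_0)},\qquad\Psi(y)=(|y|-p)_+^2.\tag{6}$$
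Given (6), for every $\lambda>0$,
$$I_{tot}+(\lambda^2-2\lambda)I=\overline{(\eta-\lambda f)^2}\ge\overline{(\lambda|f|-1)_+^2}\ge\overline{(\lambda|f_0|-1)_+^2}.$$
Letting $\lambda\to\infty$ gives $I\le\overline{|f_0|}$, that is $I\le8/\pi^2$, with $I_{tot}=1$ in the case of equality. Otherwise choose $\beta$ from the first equation of (5), and choose $\lambda$ so that $\lambda f_0$ has amplitude $1/\sin\beta$. Its clipped version $\eta_0$ then has first harmonic $f_0$. The last member above equals $\overline{\eta_0^2}+(\lambda^2-2\lambda)I$, which gives (5).

We prove (6) with a divergence identity, in the spirit of gradient comparisons with one-dimensional solutions (19). Set $q_0=1$, so that $\nabla^2f=-f$. Put $g=|\nabla f|$ and $R^2=2z=f^2+g^2$. Let $\psi(z)$ be the mean of $\Psi$ over a sine wave of amplitude $R$. It vanishes for $R\le p$. Otherwise, with $\cos\alpha=p/R$,
$$\psi=\tfrac2\pi\big[(z+p^2)\alpha-\tfrac32pR\sin\alpha\big],\quad\psi'=\tfrac2\pi(\alpha-\sin\alpha\cos\alpha),\quad\psi''=\frac{4\sin\alpha\cos\alpha}{\pi R^2}\ge0.$$
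Writing $g=\sqrt{2z-y^2}$ under the integrals, define
$$V(f,z)=\int_0^f\frac{\Psi(y)-\psi(z)}g\,dy,\qquad U(f,z)=-\int_{|f|}^R\Big(gV_z-\frac Vg\Big)dy,\qquad W=U_z.$$

Let $\mathbf n=\nabla f/g$, and let $\boldsymbol\tau$ be the unit tangent to the contours of $f$. The field $\mathbf X=(f_{\tau\tau}\mathbf n-f_{n\tau}\boldsymbol\tau)/g$ is the rotated gradient of the direction angle of $\mathbf n$, so it has no divergence. Using $\nabla\cdot\mathbf n=f_{\tau\tau}/g$ and $\nabla z=g(f_{n\tau}\boldsymbol\tau-f_{\tau\tau}\mathbf n)$, we find
$$\nabla\cdot(V\mathbf n+U\mathbf X)=\Psi(f)-\psi(z)-W(f_{\tau\tau}^2+f_{n\tau}^2).\tag{7}$$

We show below that $0\le W\le C$. Then $U=O(g^2)$, and also $V=O(g)$. The vector field in (7) is therefore $O(g)$, and it is locally Lipschitz where $g>0$. A cutoff at small $g$ shows that the set $g=0$, which has zero area unless $f\equiv0$, contributes nothing. Averaging (7) and using the convexity of $\psi$ gives $\overline{\Psi(f)}\ge\psi(\bar z)$. Since $\bar z=\overline{f^2}$, this is (6).

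It remains to bound $W$, which is even in $f$ and zero for $R\le p$. For $R>p$ and $f\ge0$,
$$W=-\int_f^R(gV_{zz}+V/g^3)\,dy.$$
For $y\le p$ we have $V=-\psi\theta$, with $\theta=\arcsin(y/R)$. For $y\ge p$ we have $V=-\mu\arccos(y/R)+(2p-y/2)g$, with $\mu=z+p^2-\psi$. The term proportional to $g$ drops out of $W$. After differentiating, scale to $R=1$ and write $f=\cos\varphi$, $g=\sin\varphi$, $p=\cos\alpha$, $v=\sin\alpha$.

First let $f\ge p$. Put $Y=\varphi-fg$, $J=fY/g$ and $K=g^2-\frac32J$. Integration gives $W=\mu''(Y^2+g^4)/4+\mu'g^2-\mu J$, that is,
$$\tfrac\pi2W=(\tfrac\pi2-\alpha)(K+v^2J)+pv\big[K-\tfrac12(Y^2+g^4)\big].$$
We have $0\le Y\le10g^3/(6+9f)$. Indeed, the upper bound minus $Y$ vanishes at $\varphi=0$ and has derivative $2g^2(1-f)^2/(2+3f)^2$. In particular $K\ge0$. Now use $\frac\pi2-\alpha\ge pv$ and $v\ge g$, then the bound on $Y$, then $g^2\ge g^4$:
$$\frac{\pi W}{2pv}\ge2K+g^2J-\tfrac12(Y^2+g^4)\ge g^4\,\frac{8+84f-17f^2}{18(2+3f)^2}\ge\frac{g^4}9.\tag{8}$$

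Next let $f<p$. Then $W(f)-W(p)$ is the integral over $f<y<p$ of
$$\psi''g\theta-2\psi'y+\psi\Big(2y+\frac y{g^2}+\frac\theta{g^3}\Big)\ge y(\psi''v-2\psi'+4\psi)=\frac4\pi\,py\,G,$$
where $G=v^2-2v+2\alpha p$. This function vanishes at $\alpha=0$ and is positive at $\pi/3$. Its derivative $2v(p-\alpha)$ changes sign once, from positive to negative. Thus $G\ge0$ for $\alpha\le\pi/3$.

For $\alpha>\pi/3$, the inequalities $\alpha\ge v\ge1-p^2$ give $G\ge-v(1-p)^2$. Here $p\le(1+p)/3$, so the integral lowers $\frac\pi2W$ by at most $p^3v(1-p)^2\le pv^5/9$. By (8), $\frac\pi2W(p)$ is at least this large. Hence $W\ge0$ in all cases. All the expressions are bounded, since $J\le\frac23$ and, for $y<p$, $\psi\le v^4\le g^4$. This proves Result 3.

The comparison is stable when the ring has a small width, $|q^2/q_0^2-1|\le\epsilon$. With $e=\nabla^2f+f$, the right side of (7) gains $gV_ze+Wef_{\tau\tau}$. We have $|gV_z|\le CR$, $ef_{\tau\tau}-f_{\tau\tau}^2\le e^2/4$ and $\bar z=I(1+O(\epsilon))$. Thus (6) holds up to an error $C\epsilon I$.

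**Discussion**

We propose that the 10 nm repeat is a pattern of antiphase domains of the layered phase. Each metal layer must remain half Mg and half Al, so it divides into Mg-rich and Al-rich regions, which alternate along $c$. Confinement is plausible because an atom passing through a boron hexagon comes within 0.176 nm of six B atoms, compared with normal distances of 0.24–0.25 nm (5). It need not be perfect: $q_c\ll q_0$ requires only $\Gamma_c/\Gamma\ll10^{-2}$. Several observations fit this proposal.

Firstly, the ring diameter varies between crystals, from the usual 0.2 nm$^{-1}$ up to 0.35 nm$^{-1}$, but is unchanged between 100 K and 700 K (3). This is expected for a domain size frozen in during synthesis. Precipitates in crystals grown near 1900°C did not show the same ring geometry (6).

Secondly, the missing second-order ring does not imply a sinusoid. Antiphase stripes of equal width give only odd orders, however sharp their walls. Result 3 shows that if $I_{tot}>\frac12$, some intensity must lie outside a thin ring. There is a possible sign of it in ref. 5, which reports a shoulder at $2\theta\approx7.5°$ beside the superreflection at $7.26°$. At the stated wavelength of 0.085 nm, this corresponds to an in-plane component of about 0.39 nm$^{-1}$. That is well beyond the first-order radii of 0.08–0.18 nm$^{-1}$, but within the range for third order. This assignment is tentative.

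Thirdly, the electron beam removes the superstructure and shortens $c$ by about 1%, which was taken as evidence against Mg/Al ordering (3). In the domain structure, however, knock-on displacements by one layer spacing suffice to destroy the order. The lattice parameters tabulated in ref. 4 give $c=0.3363$ nm for alternating layers, and 0.3329 and 0.3344 nm for two arrangements with mixed layers. Loss of layering alone thus gives a contraction of 0.6–1.0%, with no change of composition.

The analysis has limits. It represents diffusion by direct exchange and assumes a random starting alloy. Result 2 proves an empty center and sixfold symmetry, but not a uniform circle or the value 10 nm. A hole on the scale of the reflection follows from (2) only under the stated growth law. An elastic or electronic equilibrium modulation is therefore unnecessary for a hollow reflection, but it is not excluded.

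The two explanations can be distinguished by annealing. An equilibrium modulation should settle at a fixed period, whereas a domain ring should keep contracting while its integrated intensity approaches a constant. Measurements of the intensity on and off the ring could then be compared with (5).
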